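\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\P{\mathbb P}\def\E{\mathbb E}
\def\Gc{\mathcal G}\def\eps{\varepsilon}\def\no{\noindent}
\def\Aff{{\rm Aff}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\step}[1]{\smallskip\no\underline{Step #1:}}

\title{Exponential branching of multi-dimensional\\ martingale optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the line, a sign condition on $c_{xyy}$ forces optimal martingale transports to split each point into at most two. In $\R^d$, De March proved that every non-degenerate smooth cost has optimal plans with at least $d+1$ branches ($d+2$ for even $d$), and conjectured that $2^d$ branches can always be reached.

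We prove this conjecture up to a power: every such cost has optimal plans with at least $2^{d/17}/25$ branches. More generally, for every homogeneous quadratic map $Q$, the largest number of simple real solutions of $Q=A$, with $A$ affine, is at least a universal power of the generic number of complex solutions. The branching is stable. We obtain it, together with uniqueness of the optimizer, from an entropy inequality valid for all absolutely continuous marginals carried by suitable sets. Finally, we show that the conjecture fails in its exact form.

\medskip
\no{\bf Key words.} Martingale optimal transport, conditional support, entropy, real solutions of quadratic systems.
\end{abstract}

\section{Introduction}

Martingale optimal transport comes from robust finance. Beiglb\"ock, Henry-Labord\`ere \& Penkner \cite{BHP} and Galichon, Henry-Labord\`ere \& Touzi \cite{GHT} related the model-free superhedging price of a payoff to its largest expectation over martingales with prescribed marginals. By Strassen \cite{St}, such martingales exist exactly when the marginals are in convex order.

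A martingale coupling has to split mass, and the basic structural question is into how many pieces. On the line, Beiglb\"ock \& Juillet \cite{BJ} and Henry-Labord\`ere \& Touzi \cite{HT} proved that under the Spence--Mirrlees condition $c_{xyy}>0$, and for an atomless first marginal, the optimizer is unique and lives on two graphs. The natural analogue in $\R^d$ is $d+1$ graphs. Ghoussoub, Kim \& Lim \cite{GKL} conjectured this structure for the minimization of the distance cost, and proved it for discrete targets. Counterexamples are due to Lim \cite{Lim} and De March \cite{DM}.

For a general smooth cost, De March reduced the question to real algebraic geometry. Let $Q(y):=\frac12c_{xyy}(x_0,x_0)[y,y]$, and let $N_c(x_0)$ be the largest number of simple real solutions of $Q(y)=A(y)$ over affine maps $A$. Assuming that $Q$ has no complex zero besides the origin, he built marginals whose optimizer has $N_c(x_0)$ branches, and proved that
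\[
d+1+\mathbf 1_{\{d\text{ even}\}}\;\le\;N_c(x_0)\;\le\;2^d,
\]
see \cite[Theorems 2.18 and 2.19]{DM}. He conjectured that the upper bound is always attained. We know of no later improvement of the lower bound. It thus remained possible that some open condition on $c_{xyy}$ would limit the number of graphs to a linear or polynomial function of $d$.

We rule this out. Our first result is that $N_c(x_0)\ge 2^{d/17}/25$ for \emph{every} non-degenerate cost. The second determines $N_c(x_0)$ up to a universal power for every cost, degenerate or not: it is polynomially equivalent to the algebraic degree of the graph of $Q$. Some loss is necessary, as we disprove the exact conjecture in dimension $64$. We do not determine the best exponents.

We also show that the branching does not depend on a delicate choice of marginals. In \cite{DM} the marginals are computed from a dual solution fixed in advance. Here the first marginal is an arbitrary absolutely continuous law on a small ball, and the second is an arbitrary absolutely continuous law, with the same mean, on a finite union of ellipsoids. We prove that the optimizer is unique, and we bound the entropy of its kernel from below. Theorem \ref{thm:main} combines these results.

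On the algebraic side, the closest work is by Ranestad, Seigal \& Wang \cite{RSW}, who study the largest number of real points in a linear section of a real variety. Their general lower bound is the codimension plus one, here $d+1$. It is attained by varieties of arbitrarily large degree, so our comparison has no analogue for general varieties. A \emph{random} quadratic system has $2^{d/2}$ real solutions on average (Shub \& Smale \cite{SS}), but this says nothing about a given $Q$. Barvinok \& Rudelson \cite{BR} give a criterion for a given system to have a real solution.

Our method is to bound the Gaussian area of the graph of $Q$ from below, after rescaling $Q$ in the manner of Kempf \& Ness \cite{KN} and Derksen \cite{De}. The gain comes from the fact that a quadratic form has twice as much Dirichlet energy as the Gaussian Poincar\'e inequality requires.

Section \ref{sec:main} contains the results. Subsection \ref{sub:structure} proves the structure theorem, Subsection \ref{sub:algebra} states the algebraic bounds, and Subsections \ref{sub:smooth} and \ref{sub:distance} give the consequences for smooth costs and for the distance cost. The remaining proofs are in Section \ref{sec:proofs}.

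\medskip
\no{\bf Notation}\quad $B_r$ is the closed Euclidean ball of radius $r$ centered at $0$, and $\Aff_d$ is the space of affine maps of $\R^d$. We write $|S|$ for the cardinal of $S$ and $\vol$ for the Lebesgue measure. Symmetric matrices are ordered as quadratic forms. A zero of a map between spaces of equal dimension is \emph{simple} if the Jacobian matrix is invertible there. We write $H(\cdot|\cdot)$ for relative entropy. If a probability $m$ has finite support and weights $\lambda_i$, then $\Ent(m):=-\sum\lambda_i\log\lambda_i\le\log|\supp m|$.

\medskip
\no{\bf The martingale optimal transport problem}\quad Let $\mu,\nu$ be probabilities on compact sets $B,K\subset\R^d$, and let $c$ be continuous on $B\times K$. We denote by $\mathcal M(\mu,\nu)$ the set of couplings $\P(dx,dy)=\mu(dx)\P_x(dy)$ of $\mu$ and $\nu$ such that $\P_x$ has barycenter $x$. When $\mu\preceq\nu$ in convex order, the problem
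\begin{equation}\label{MOT}
\mathbf S_{\mu,\nu}(c):=\max_{\P\in\mathcal M(\mu,\nu)}\P[c]
\end{equation}
has a solution, and the duality theorem \cite{BHP,Za} states that
\begin{equation}\label{dual}
\mathbf S_{\mu,\nu}(c)=\inf\Big\{\nu(\psi)+\int\ell_x(x)\,\mu(dx):\ \psi(y)+\ell_x(y)\ge c(x,y)\text{ on }B\times K\Big\}.
\end{equation}
Here $\psi$ is continuous, and $\ell_x$ is a real affine function depending continuously on $x$. All our hypotheses are invariant under $c\mapsto-c$, so the results also cover minimization.

\section{Main results}\label{sec:main}

\subsection{Structure and entropy of the optimal kernel}\label{sub:structure}

\begin{Definition}
A set $S=\{y_1,\dots,y_k\}$ is admissible at $x_0$, with weights $p=(p_i)$, if $c$ is $C^2$ near $\{x_0\}\times S$ and:

\no{\rm(i)} for some $A\in\Aff_d$, each $y_i$ is a simple zero of $c_x(x_0,\cdot)-A$;

\no{\rm(ii)} $p_i>0$, $\sum p_i=1$, $\sum p_iy_i=x_0$, and $x_0$ is not in the convex hull of $d$ or fewer points of $S$.
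\end{Definition}

For such a set and $r>0$, let $M_i:=c_{xy}(x_0,y_i)-\nabla A$ and
\[
B:=x_0+B_{r^2},\qquad K_i:=y_i+M_i^{-1}B_r,\qquad K:=\bigcup_iK_i,\qquad \nu_0:=\sum_ip_i\,{\rm Unif}(K_i).
\]

\begin{Theorem}\label{thm:structure}
Let $S$ be admissible and $\eta>0$. For all sufficiently small $r$, the following holds for all absolutely continuous probabilities $\mu$ on $B$ and $\nu$ on $K$ with the same barycenter.

\no{\rm(i)} We have $\mu\preceq\nu$, and \eqref{MOT} has a unique solution $\P^*$. Its kernel has the form $\P^*_x=\sum_{i=1}^k\lambda_i(x)\delta_{T_i(x)}$, with $T_i(x)\in K_i$.

\no{\rm(ii)} The weights satisfy
\[
\int H\big(\lambda(x)\,\big|\,p\big)\,\mu(dx)\;\le\;H(\nu|\nu_0)+\eta .
\]
\end{Theorem}

The proof regularizes the dual by concave envelopes, as in \cite{GKL}, and uses the first order condition of \cite{DM}. The passage from a Jacobian equation to an entropy inequality is in the spirit of McCann \cite{Mc} and Cordero-Erausquin \cite{CE}.

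\begin{proof}
We take $x_0=0$. Subtracting $x\cdot A(y)$ from $c$ changes $\P[c]$ by a constant on $\mathcal M(\mu,\nu)$, so we also take $A=0$. Below, $o(1)$ refers to $r\to0$ and is uniform in $\mu,\nu$. On $B\times K_i$ we have $\|c_{xx}\|\le C_0$ and $c_{xy}=M_i+o(1)$. Moreover,
\[
\Lambda:=\sup_{B\times K}|c_x|\le(1+o(1))\,r .
\]

\step1 \emph{Envelopes.} By admissibility there is $\delta>0$ such that, for small $r$, the convex hull of $d$ or fewer points of $K$ never meets $B_\delta$. We assume $r^2<\delta$. By Carath\'eodory's theorem, if the convex hull of a subset of $K$ meets $B_\delta$, then it contains a $d$-simplex which meets $B_\delta$ and whose boundary does not. Hence it contains $B_\delta$. In particular $B_\delta\subset\conv K$.

Let $\psi$ be continuous on $K$. For $x\in B$, let $\ell_x$ be an affine function supporting at $x$ the concave envelope of $(c(x,\cdot)-\psi)|_K$. The contact set $\Gamma_x:=\{y\in K:\psi(y)+\ell_x(y)=c(x,y)\}$ has $x$ in its convex hull. Hence every $z\in B_\delta$ is a convex combination $\sum\theta_jz_j$ of points of $\Gamma_x$, and
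\begin{equation}\label{touch}
\ell_{x'}(z)-\ell_x(z)\ge\sum_j\theta_j\big(c(x',z_j)-c(x,z_j)\big)\qquad\text{for all }x'\in B.
\end{equation}
It follows that, for every $z\in B_\delta$,
\begin{equation}\label{semi}
x\mapsto\ell_x(z)\text{ is $\Lambda$-Lipschitz},\qquad x\mapsto\ell_x(z)+\tfrac12C_0|x|^2\text{ is convex}.
\end{equation}
In particular the slope $h(x)$ of $\ell_x$ is $(2\Lambda/\delta)$-Lipschitz in $x$.

Apply this construction to the zero cost and a convex function $\psi$ on $\R^d$. By \eqref{touch}, $\ell_x=\ell$ does not depend on $x$. We have $-\ell\le\psi$ on $K$, and $-\ell\ge\psi$ on $B$ by convexity. Thus $\mu(\psi)\le-\mu(\ell)=-\nu(\ell)\le\nu(\psi)$, which proves $\mu\preceq\nu$.

\step2 \emph{Dual attainment and uniqueness.} Take a minimizing sequence $(\psi^n,\ell^n)$ in \eqref{dual}. We may assume that $\ell^n$ is obtained from $\psi^n$ by Step 1 and, after transferring an affine function, that $\ell^n_0=0$. By \eqref{semi}, a subsequence of $\ell^n$ converges uniformly to some $\bar\ell$. Since $\psi^n\ge\max_x(c(x,\cdot)-\ell^n_x)$, the Lipschitz function $\psi:=\max_x(c(x,\cdot)-\bar\ell_x)$ forms a dual minimizer with $\bar\ell$. It also does so with the family $\ell$ that Step 1 associates to it. Every optimizer is then concentrated on the compact set
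\[
\Gamma:=\{F=0\},\qquad\text{where }F(x,y):=\psi(y)+\ell_x(y)-c(x,y)\ge0 .
\]
For $\nu$-a.e.\ $y$, the point $y$ is interior to some $K_i$ and $\psi$ is differentiable at $y$. Then $(x,y)\in\Gamma$ implies $c_y(x,y)-h(x)=\nabla\psi(y)$. As a function of $x\in B$, the left side differs from $M_i^tx$ by an $o(1)$-Lipschitz map, so it is injective. Thus $y$ determines $x$, and the optimizer is unique.

\step3 \emph{The maps $T_i$.} By \eqref{semi}, the coefficients of $\ell_x$ are differences of convex functions of $x$. Let $E$ be the set of interior points of $B$ where these convex functions are differentiable. For $x\in E$, the map $A_x(y):=\nabla_x\ell_x(y)$ is affine in $y$, with linear part $\nabla A_x=o(1)$, and
\begin{equation}\label{first}
c_x(x,y)=A_x(y)\qquad\text{for all }y\in\Gamma_x .
\end{equation}
On $K_i$, the map $c_x(x,\cdot)-A_x$ differs from $y\mapsto M_iy$ by an $o(1)$-Lipschitz map, so it is bi-Lipschitz, uniformly in $x$. Hence $\Gamma_x\cap K_i$ has at most one point. We call it $T_i(x)$, and let $E_i\subset E$ be the Borel set where it exists. This proves (i).

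By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, at almost every $x$ the map $x'\mapsto\ell_{x'}$ has a second order expansion, and $x'\mapsto A_{x'}$ is differentiable along $E$, with the same Hessian. Take such an $x\in E_i$. Then \eqref{first} and the bi-Lipschitz bound give $|T_i(x')-T_i(x)|=O(|x'-x|)$ for $x'\in E_i$. Expanding \eqref{first}, we find that $T_i$ is differentiable at $x$ along $E_i$, with
\[
\big(c_{xy}(x,T_i)-\nabla A_x\big)\nabla T_i=F_{xx}(x,T_i)\ge0 .
\]
The sign holds because $F(\cdot,T_i(x))$ is minimal at $x$.

Let $m$ and $n$ be the densities of $\mu$ and $\nu$. The map $T_i$ sends $\lambda_i\mu$ to $\nu|_{K_i}$. It is approximately differentiable and, by Step 2, injective on a set of full $\lambda_i\mu$-measure. The change of variables formula \cite[Lemma 5.5.3]{AGS} therefore gives $\lambda_im=n(T_i)|\det\nabla T_i|$, $\lambda_i\mu$-a.e. The density of $\nu_0$ on $K_i$ is $p_i|\det M_i|/\vol B_r$, so
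\begin{equation}\label{MA}
\frac{\lambda_i(x)}{p_i}=(1+o(1))\,\frac{d\nu}{d\nu_0}(T_i(x))\,\frac{\det F_{xx}(x,T_i(x))}{m(x)\vol B_r},\qquad\lambda_i\mu\text{-a.e.}
\end{equation}

\step4 \emph{The entropy inequality.} Let $R_x(y):=\nabla_x^2\ell_x(y)+C_0I$. This matrix is affine in $y$, dominates $F_{xx}(x,y)$, and is nonnegative for $y\in B_\delta$ by \eqref{semi}. Writing $0$ as a convex combination of $x$ and $-\delta x/r^2\in B_\delta$, we get $R_x(x)\le(1+r^2/\delta)R_x(0)$. The concavity of $\log\det$ and the martingale condition $\sum\lambda_iT_i=x$ now give
\[
\sum_i\lambda_i\log\det F_{xx}(x,T_i)\le\log\det R_x(x)\le\log\det R_x(0)+o(1).
\]
Furthermore, $R_x(0)$ is the Hessian of the convex function $\ell_x(0)+\frac12C_0|x|^2$, whose gradient takes values in $B_{\Lambda+C_0r^2}$. Hence $\int_B\det R_x(0)\,dx\le(1+o(1))\vol B_r$.

We may assume $H(\nu|\nu_0)<\infty$. Take logarithms in \eqref{MA}, multiply by $\lambda_i$, sum over $i$ and integrate:
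\[
\int H(\lambda|p)\,d\mu\le H(\nu|\nu_0)+\int\log\frac{\det R_x(0)}{m(x)\vol B_r}\,\mu(dx)+o(1).
\]
By Jensen's inequality, the last integral is at most $o(1)$.
\end{proof}

\subsection{Real and complex solutions of quadratic systems}\label{sub:algebra}

From now on, a \emph{quadratic map} is a map $Q:\R^n\to\R^m$ whose components are quadratic forms.

\begin{Definition}
Consider the systems of $n$ equations, each of which is a linear combination of $1,x_1,\dots,x_n,Q_1(x),\dots,Q_m(x)$. We denote by $N(Q)$ the largest number of simple real zeros of such a system with real coefficients. We denote by $D(Q)$ the largest number of simple complex zeros of such a system with complex coefficients.
\end{Definition}

The number $D(Q)$ is the degree of the complex graph of $Q$, and $1\le N(Q)\le D(Q)\le2^n$. Suppose that $m=n=d$. Since simple zeros survive small perturbations, it is then enough to consider the systems $Q=A$ with $A$ affine. Following \cite[Proposition 3.3]{DM}, we say that $Q$ is \emph{complete at infinity} if its only complex zero is $0$. This means that its resultant is nonzero, which is an open and dense condition. In that case $D(Q)=2^d$.

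\begin{Theorem}\label{thm:exp}
If $Q:\R^d\to\R^d$ is complete at infinity, then $N(Q)\ge\frac1{25}\,2^{d/17}$.
\end{Theorem}

The next result needs no assumption on $Q$.

\begin{Theorem}\label{thm:degree}
There is a universal constant $\kappa>0$ such that the following holds for every quadratic map $Q:\R^n\to\R^m$.

\no{\rm(i)} There are subspaces $V\subset\R^n$ and $W\subset\R^m$, each of codimension at most $100\log N(Q)+400$, such that $w\cdot Q(v)=0$ for all $v\in V$ and $w\in W$.

\no{\rm(ii)} $D(Q)^\kappa\le N(Q)\le D(Q)$.
\end{Theorem}

The conjecture in \cite[Subsection 2.3]{DM} asserts that $N(Q)=D(Q)$ whenever $Q$ is complete at infinity.

\begin{Proposition}\label{prop:counter}
For $d=64$, there is a nonempty open set of quadratic maps $Q:\R^d\to\R^d$ which are complete at infinity and satisfy $N(Q)<2^d$.
\end{Proposition}

The costs $c(x,y)=x\cdot Q(y)$ are then counterexamples. These three results are proved in Subsections \ref{sub:exp}, \ref{sub:degree} and \ref{sub:counter}.

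\subsection{Size of the conditional supports for a smooth cost}\label{sub:smooth}

Let $c$ be $C^3$ near $(x_0,x_0)$ and $Q(y):=\frac12c_{xyy}(x_0,x_0)[y,y]$, so that $N(Q)=N_c(x_0)$. In this subsection we assume that the $d$ components of $Q$ are linearly independent. This holds whenever $Q$ is complete at infinity, since $d-1$ forms always have a common zero in $\C^d\setminus\{0\}$.

\begin{Theorem}\label{thm:main}
Let $\eta>0$. Every neighborhood of $x_0$ contains a ball $B$ centered at $x_0$, and the support of an absolutely continuous probability $\nu_0$ with barycenter $x_0$, with the following property.

For every absolutely continuous probability $\mu$ on $B$ and every probability $\nu\ll\nu_0$ with the same barycenter as $\mu$, problem \eqref{MOT} has a unique solution $\P^*$. It satisfies $|\supp\P^*_x|\le N(Q)$ for $\mu$-a.e.\ $x$, and
\[
\int\log|\supp\P^*_x|\,\mu(dx)\;\ge\;\int\Ent(\P^*_x)\,\mu(dx)\;\ge\;\log N(Q)-H(\nu|\nu_0)-\eta .
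\]
Here $N(Q)\ge D(Q)^\kappa$, and $N(Q)\ge2^{d/17}/25$ if $Q$ is complete at infinity.
\end{Theorem}

The proof is in Subsection \ref{sub:main}. For a non-degenerate cost, the number of branches thus remains exponential in $d$ even if we only know that $d\nu/d\nu_0\le2^{d/20}$.

Taking $\nu=\nu_0$ and $\eta\to0$, and using Theorem \ref{thm:degree}, we obtain a necessary condition for any multi-dimensional Spence--Mirrlees property.

\begin{Corollary}
Suppose that, for all absolutely continuous marginals in convex order supported near $x_0$, some optimizer is concentrated on $k$ graphs. Then $D(Q)\le k^{1/\kappa}$, and $c_{xyy}(x_0,x_0)$ vanishes on $W\times V\times V$ for two subspaces $V,W$ of codimension at most $100\log k+400$.
\end{Corollary}

\subsection{The Euclidean distance cost}\label{sub:distance}

Conditional supports with $2d$ points were found in \cite{DM}. They too are stable.

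\begin{Proposition}
Let $c(x,y)=\pm|x-y|$ and $\eps>0$. There are $\eps'>0$, and $B,\nu_0$ as in Theorem \ref{thm:structure}, with the following property. If $\mu$ is absolutely continuous on $B$, $\nu$ has the same barycenter, and $H(\nu|\nu_0)\le\eps'$, then the optimizer satisfies $\mu\{x:|\supp\P_x^*|=2d\}\ge1-\eps$.
\end{Proposition}

\begin{proof}
We have $c_x(0,y)=\mp y/|y|$. Let $\Delta:={\rm diag}(1,\dots,d)$. The map $y/|y|-\Delta y$ vanishes at $\pm e_j/j$, where its Jacobian is diagonal with entries $-j$ and $j-l$, $l\ne j$. So, for a small vector $b$ with nonzero coordinates, $y/|y|-\Delta y-b$ has $2d$ simple zeros whose convex hull contains $0$ in its interior.

Each of these zeros has the form $(b_l/(a-l))_{l\le d}$ with $a=1/|y|$. By Cauchy's determinant formula, any $d$ of them are linearly independent, so they form an admissible set at $0$. If some $\lambda_i$ vanishes, then $H(\lambda|p)\ge-\log(1-p_i)\ge\min_jp_j$. We conclude by Theorem \ref{thm:structure} and Markov's inequality.
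\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Real zeros and Gaussian area}

\begin{Lemma}\label{lem:mono}
The function $N$ is lower semicontinuous, and $N(h\circ Q\circ g)\le N(Q)$ whenever $h$ is linear and $g$ is linear and injective.
\end{Lemma}

\begin{proof}
Simple zeros survive perturbations. A system for $h\circ Q\circ g$ becomes a system for $Q$, with as many simple zeros, once we add linear equations defining the image of $g$.
\end{proof}

Let $G$ be a standard Gaussian vector in $\R^n$, and set
\[
\Gc(Q):=\E\Big[\det\big(I+\nabla Q(G)^t\nabla Q(G)\big)^{1/2}e^{-|Q(G)|^2/2}\Big].
\]
This is the Gaussian area of the graph of $Q$, a functional familiar from mean curvature flow \cite{CM}.

\begin{Lemma}\label{lem:crofton}
If $\tau$ is a standard real Gaussian variable, then $N(Q)\ge\E[\Gc(Q/\tau)]$.
\end{Lemma}

\begin{proof}
Let $v(x):=(1,x,Q(x))$, and consider $n$ equations $\xi_j\cdot v(x)=0$ with independent standard Gaussian vectors $\xi_j$. By Sard's theorem applied to the constant terms, all zeros are almost surely simple. The Crofton formula \cite[Theorem 7.1]{EK} states that their expected number is
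\[
\frac{\Gamma(\frac{n+1}2)}{\pi^{(n+1)/2}}\int_{\R^n}\frac{|v\wedge\partial_1v\wedge\dots\wedge\partial_nv|}{|v|^{n+1}}\,dx .
\]
The first coordinate of $v$ is $1$ and that of each $\partial_iv$ is $0$. So the numerator is at least $|\partial_1v\wedge\dots\wedge\partial_nv|=\det(I+\nabla Q^t\nabla Q)^{1/2}$. It remains to insert the identity
\[
\frac{\Gamma(\frac{n+1}2)}{\pi^{(n+1)/2}|v|^{n+1}}=(2\pi)^{-(n+1)/2}\int_\R|\tau|^ne^{-\tau^2|v|^2/2}\,d\tau
\]
and to substitute $G=\tau x$.
\end{proof}

\begin{Lemma}\label{lem:matrix}
Let $J=\sum_iG_iJ_i$ with deterministic matrices $J_i$, and let $\rho:=\E J^tJ$ and $\omega:=\E JJ^t$. Then $\E\tr[(J^tJ)^2]\le\tr\rho^2+2\tr\omega^2$. If $\rho\le I$ and $\omega\le I$, then for all $s>0$,
\[
\E\tr\big[J^tJ(I+sJ^tJ)^{-1}\big]\ge\frac{\tr\rho}{1+3s},\qquad
\E\log\det(I+sJ^tJ)\ge\frac{\tr\rho}3\log(1+3s).
\]
\end{Lemma}

\begin{proof}
By Wick's formula, $\E\tr[(J^tJ)^2]=\tr\rho^2+\tr\omega^2+\sum_{i,j}\tr[(J_i^tJ_j)^2]$. The last sum is at most $\sum_{i,j}\tr(J_i^tJ_jJ_j^tJ_i)=\tr\omega^2$.

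If $\rho,\omega\le I$, the total is at most $3\tr\rho$. Summing over the eigenvalues $\xi$ of $J^tJ$, the Cauchy--Schwarz inequality gives
\[
(\tr\rho)^2\le\E\sum\frac\xi{1+s\xi}\cdot\E\sum\xi(1+s\xi)\le(1+3s)\tr\rho\cdot\E\sum\frac\xi{1+s\xi}.
\]
This is the first inequality. The second follows by integration in $s$.
\end{proof}

\subsection{The exponential lower bound}\label{sub:exp}

For a quadratic map $Q$, let $\rho(Q)$ and $\omega(Q)$ be the matrices of Lemma \ref{lem:matrix} for $J=\nabla Q(G)$. We set
\[
\|Q\|^2:=\sum_{i,j,k}(\partial_i\partial_jQ_k)^2=\tr\rho(Q)=\tr\omega(Q).
\]

\begin{Proposition}\label{prop:balanced}
Let $Q:\R^n\to\R^m$ satisfy $\rho(Q)\le I$ and $\omega(Q)\le I$. Then $\log N(Q)\ge\|Q\|^2/100-4$. If moreover $\|Q\|^2=n$, then $N(Q)\ge2^{n/17}/25$.
\end{Proposition}

\begin{proof}
Choose a unit vector $e$ with $\E Q(G)\in\R e$, and let $Q':=(I-ee^t)Q$. Then $\rho(Q')\le I$, $\omega(Q')\le I$, and $r:=\|Q'\|^2\ge\|Q\|^2-1$. As $Q'(G)$ is centered, $\E|Q'(G)|^2=r/2$.

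The relative entropy of the law of $\sqrt\theta\,G$ with respect to that of $G$ is $\frac n2(\theta-1-\log\theta)$. Jensen's inequality under the former law, followed by Lemma \ref{lem:matrix}, gives for $s,\theta>0$
\[
\log\Gc(\sqrt s\,Q')\ge r\,g_\theta(s)-\frac n2(\theta-1-\log\theta),\qquad
g_\theta(s):=\frac16\log(1+3\theta s)-\frac{\theta^2s}4 .
\]
The event $\{1\le|\tau|\le1.1\}$ has probability larger than $0.045$. Lemmas \ref{lem:mono} and \ref{lem:crofton}, applied to $\sqrt{0.69}\,Q'$, therefore give
\[
N(Q)\ge0.045\,\inf\big\{\Gc(\sqrt s\,Q'):0.57\le s\le0.69\big\}.
\]
Since $g_\theta$ is concave, it is enough to evaluate it at the endpoints of this interval. For $\theta=1$, both values exceed $0.01$, which proves the first claim.

For $\theta=4/5$, both values exceed $0.0524$, and $\frac12(\theta-1-\log\theta)<0.0116$. If $\|Q\|^2=n$, we get $N(Q)\ge0.045\,e^{-0.0524}e^{0.0408n}$. This proves the second claim, because $(\log2)/17<0.0408$.
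\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
We use the argument of Kempf \& Ness \cite{KN}. Let $\mathcal O$ be the closure of $\{h\circ Q\circ g:g,h\in SL_d(\R)\}$. The resultant is constant and nonzero on $\mathcal O$, so an element $Q_*\in\mathcal O$ of minimal norm is nonzero.

Let $Z$ be symmetric with trace zero. Differentiating $\|Q_*\circ e^{sZ}\|^2$ and $\|e^{sZ}\circ Q_*\|^2$ at $s=0$ gives $\tr(\rho(Q_*)Z)=\tr(\omega(Q_*)Z)=0$. So $\rho(Q_*)$ and $\omega(Q_*)$ are scalar matrices with the same trace. After multiplying $Q_*$ by a constant, both equal $I$. By Lemma \ref{lem:mono} and Proposition \ref{prop:balanced}, $N(Q)\ge N(Q_*)\ge2^{d/17}/25$.
\end{proof}

\subsection{Comparison with the complex degree}\label{sub:degree}

Proposition \ref{prop:balanced} does not detect the degree created by a few variables which multiply many others. The eigenvalue problem $u\,v=Mv$ is an example. The next lemma handles this situation.

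\begin{Lemma}\label{lem:bilinear}
Let $\Phi(u,v)=\sum_{i=1}^au_i\Phi_iv$, where $\sum\Phi_i^t\Phi_i\le I$, $\sum\Phi_i\Phi_i^t\le I$, and $\tr(\Phi_i^t\Phi_j)=q_i\delta_{ij}$. Then
\[
\log N(\Phi)\ge\frac1{16}\sum_i\log^+q_i-25a-2 .
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:mono}, we may discard the indices with $q_i<1$ and replace $\Phi$ by $Q(u,v):=\sum q_i^{-1/4}u_i\Phi_iv$. Let $(u,v)$ be standard Gaussian. The partial Jacobians of $Q$ are
\[
U:=\sum_iq_i^{-1/4}u_i\Phi_i\qquad\text{and}\qquad Y:=\big(q_i^{1/4}w_i\big)_i,\quad\text{where }w_i:=q_i^{-1/2}\Phi_iv .
\]
Note that $\E|Q(u,v)|^2=\E\tr U^tU$. With $P_i:=\Phi_i^t\Phi_i$, the arithmetic-geometric mean inequality gives
\[
\tr\big[(\E U^tU)^2\big]=\sum_{i,j}\frac{\tr(P_iP_j)}{\sqrt{q_iq_j}}\le\sum_{i,j}\frac{\tr(P_iP_j)}{q_i}\le a .
\]
The same bound holds for $\E UU^t$, so $\E\tr[(U^tU)^2]\le3a$ by Lemma \ref{lem:matrix}.

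For $0<\theta\le1$, let $Y_\theta$ be the matrix whose columns are the $w_i$ with $\theta\sqrt{q_i}\ge1$. Then $\E Y_\theta^tY_\theta=I$, $\E Y_\theta Y_\theta^t\le I$, and $\theta YY^t\ge Y_\theta Y_\theta^t$. The function $M\mapsto\tr[M(I+M)^{-1}]$ is nondecreasing on nonnegative matrices, so Lemma \ref{lem:matrix} yields
\begin{align*}
\E\log\det(I+YY^t)&=\int_0^1\E\tr\big[\theta YY^t(I+\theta YY^t)^{-1}\big]\frac{d\theta}\theta\\
&\ge\frac14\int_0^1\big|\{i:\theta\sqrt{q_i}\ge1\}\big|\,\frac{d\theta}\theta=\frac18\sum_i\log q_i .
\end{align*}

Let $1\le s\le4$, and let $\Pi$ be the orthogonal projection onto the image of $Y$. We have $(I+sYY^t)^{-1}\ge I-\Pi$ and $s\tr(\Pi UU^t)\le\frac a2+\frac{s^2}2\tr[(U^tU)^2]$. Using $\log(1+\xi)\ge\xi-\xi^2/2$ for $\xi\ge0$, we get
\begin{align*}
\log\det(I+sYY^t+sUU^t)&\ge\log\det(I+sYY^t)+\log\det\big(I+sU^t(I-\Pi)U\big)\\
&\ge\log\det(I+YY^t)+s\tr U^tU-\frac a2-s^2\tr[(U^tU)^2].
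\end{align*}
By Jensen's inequality, $2\log\Gc(\sqrt s\,Q)\ge\frac18\sum\log q_i-49a$. We conclude by Lemma \ref{lem:crofton}, as $\{\frac12\le|\tau|\le1\}$ has probability larger than $e^{-2}$.
\end{proof}

\begin{Lemma}\label{lem:bezout}
{\rm(i)} $D(Q+Q')\le D(Q)D(Q')$.

\no{\rm(ii)} $D(Q)\le2^k$ if $Q$ depends on $k$ variables or has $k$ nonzero components.

\no{\rm(iii)} Let $\Phi(u,v)$ be bilinear with $u\in\R^a$. If $\Phi$ depends on $k$ of the variables $v_j$, or has $k$ nonzero components, then $D(\Phi)\le\binom{a+k}a$.
\end{Lemma}

\begin{proof}
Taking a cylinder over a variety preserves its degree, so unused variables play no role. The graph of $(Q,Q')$ is the intersection of cylinders over the two graphs. B\'ezout's inequality \cite[Example 12.3.1]{Fu} gives $D(Q+Q')\le D\big((Q,Q')\big)\le D(Q)D(Q')$. This proves (i), and (ii) follows.

We recall the bihomogeneous B\'ezout bound: $a+k$ equations on $\C^a\times\C^k$, affine in each group of variables, have at most $\binom{a+k}a$ isolated solutions. This proves the first case of (iii).

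In the second case, we may assume that $k$ is less than the total number $n$ of variables. After elimination, a generic system contains $n-k$ affine equations. We parametrize their solution set affinely as $(u(z),v(z))$, $z\in\C^k$. The $k$ remaining equations, written with $\Phi(u,v(z))$, and the $a$ equations $u=u(z)$ are affine in $u$ and in $z$ separately. The same bound applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Write $N:=N(Q)$. Step 1 is a real and partially symmetric version of Derksen's comparison \cite{De} between the slice rank of a tensor and the norms of its rescalings.

\step1 \emph{Proof of {\rm(i)}.} For $L>0$, we minimize
\[
\|Q_L\|^2-2\log\det P-\log\det R,\qquad\text{where }Q_L:=\sqrt L\,R^{1/2}\circ Q\circ P^{1/2},
\]
over symmetric matrices $0<P\le I$ and $0<R\le I$. A minimizer exists, since the objective blows up when $P$ or $R$ becomes singular.

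The norm of $h\circ Q\circ g$ depends only on $gg^t$ and $h^th$. So, along the path $P^{1/2}(I+sZ)P^{1/2}$, the derivative of the objective at $s=0$ is $2\tr[(\rho(Q_L)-I)Z]$. This path is feasible for small $s>0$ if $Z\le0$, which gives $\rho(Q_L)\le I$. It is also feasible if $Z$ is the projection onto the orthogonal complement of $V_L:=\ker(I-P)$, which gives ${\rm codim}\,V_L\le\|Q_L\|^2$. In the same way, $\omega(Q_L)\le I$, and $W_L:=\ker(I-R)$ has codimension at most $\|Q_L\|^2$.

By Lemma \ref{lem:mono} and Proposition \ref{prop:balanced}, $\|Q_L\|^2\le100\log N+400$. Writing $\Pi_{W_L}$ for the orthogonal projection, we also have $L\|\Pi_{W_L}Q|_{V_L}\|^2\le\|Q_L\|^2\le n$. Any limit point $(V,W)$ of $(V_L,W_L)$ as $L\to\infty$ satisfies (i).

\step2 \emph{Reduction to a bilinear map.} Let $r:=100\log N+400$ and write $x=(u,v)\in V^\perp\times V$. By Step 1,
\[
Q(u,v)=\Pi_{W^\perp}Q(u,v)+\Pi_WQ(u,0)+\Phi(u,v),
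\]
where $\Phi(u,v)=\lim_{\eps\to0}\eps^{-1}\Pi_WQ(\eps u,v)$ is bilinear. Lemmas \ref{lem:mono} and \ref{lem:bezout} give
\begin{equation}\label{reduction}
N(\Phi)\le N,\qquad D(Q)\le4^rD(\Phi).
\end{equation}
If $\Phi=0$, then $D(\Phi)=1$. Otherwise, after removing unused directions, we may write $\Phi=\sum_{i=1}^au_i\Phi_iv$ with linearly independent $\Phi_i$ and $1\le a\le r$.

\step3 \emph{Rescaling the bilinear map.} Let $\gamma>0$, $\alpha\ge0$ and $\beta\ge0$ be symmetric operators on $\R^a$, $V$ and $W$. Denote their eigenvalues by $\gamma_i,\alpha_j,\beta_k$, and the coefficients of $\Phi$ in orthonormal eigenbases by $\Phi_{ijk}$. Set $w_{ijk}:=\alpha_j+\beta_k-\gamma_i$ and $\sigma:=\tr\alpha+\tr\beta$. We minimize
\[
\Psi(\gamma,\alpha,\beta):=\sum_{i,j,k}\Phi_{ijk}^2\,e^{-Lw_{ijk}}+L(\sigma-\log\det\gamma).
\]
The first term is the sum of the squared coefficients of
\[
\Phi'(u,v):=e^{-L\beta/2}\,\Phi\big(e^{L\gamma/2}u,\,e^{-L\alpha/2}v\big).
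\]
By linear independence, it is at least $c_0e^{L(\max\gamma_i-\sigma)}$, where $c_0>0$ depends only on $\Phi$. Hence $\Psi\ge\frac L2(\max\gamma_i+\sigma)-L\log\det\gamma-C$, and a minimizer exists. We use three optimality conditions.

First, varying $e^{-L\alpha}\le I$ and $e^{-L\beta}\le I$ as in Step 1 gives $\sum(\Phi_i')^t\Phi_i'\le I$ and $\sum\Phi_i'(\Phi_i')^t\le I$.

Second, as a function of $X:=e^{L\gamma}>I$, the objective is $\tr(XM)-L\tr\log\log X$ up to a constant. Here $M$ is the Gram matrix of the matrices $e^{-L\beta/2}\Phi_ie^{-L\alpha/2}$. Thus $M=L(X\log X)^{-1}$, and the Gram matrix of the $\Phi_i'$ is $X^{1/2}MX^{1/2}=\gamma^{-1}$. So Lemma \ref{lem:bilinear} applies to $\Phi'$ with $q_i=1/\gamma_i$, and gives
\begin{equation}\label{gammas}
\sum_i\log^+(1/\gamma_i)\le16\log N+400a+32 .
\end{equation}
Moreover, the first term of $\Psi$ equals $\sum_i1/\gamma_i=\tr\sum(\Phi_i')^t\Phi_i'\le n$.

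Third, differentiating $\Psi(s\gamma,s\alpha,s\beta)$ at $s=1$ gives
\[
\sigma=a+\sum\Phi_{ijk}^2\,w_{ijk}e^{-Lw_{ijk}}\le a+\frac1L\sum\Phi_{ijk}^2 .
\]

As $L\to\infty$, these bounds show that all eigenvalues stay bounded and that $\gamma_i\ge1/n$. Along a subsequence, the eigenvalues and the eigenbases converge. In the limit, \eqref{gammas} still holds. Since $\Phi_{ijk}^2e^{-Lw_{ijk}}\le n$, we also get
\begin{equation}\label{support}
\sum_j\alpha_j+\sum_k\beta_k\le a,\qquad\text{and}\qquad\Phi_{ijk}=0\ \text{ whenever }\ \alpha_j+\beta_k<\gamma_i .
\end{equation}

\step4 \emph{Bounding the degree.} For $l\ge0$, let $I_l$ be the set of indices $i$ such that $l$ is the least nonnegative integer with $\gamma_i\ge2^{-l}$. Put
\[
a_l:=|I_l|,\qquad n_l:=|\{j:\alpha_j\ge2^{-l-1}\}|,\qquad m_l:=|\{k:\beta_k\ge2^{-l-1}\}| .
\]
By \eqref{support}, the part of $\Phi$ indexed by $I_l$ is the sum of a bilinear map depending on $n_l$ of the variables $v_j$ and of one with $m_l$ components. Lemma \ref{lem:bezout} gives
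\[
D(\Phi)\le\prod_l\binom{a_l+n_l}{a_l}\binom{a_l+m_l}{a_l}.
\]
From $\binom{a_l+k}{a_l}2^{-la_l}\le(1+2^{-l})^{a_l+k}$ we get $\log\binom{a_l+k}{a_l}\le a_l(l+1)\log2+2^{-l}k$. For $i\in I_l$ we have $(l+1)\log2\le\log^+(1/\gamma_i)+2\log2$. Also, $\sum_l2^{-l}(n_l+m_l)\le4a$ by \eqref{support}. Therefore
\[
\log D(\Phi)\le2\sum_i\log^+(1/\gamma_i)+7a .
\]
Together with \eqref{reduction} and \eqref{gammas}, this gives $\log D(Q)\le C(1+\log N)$ with a universal constant $C$. If $Q\ne0$, restriction to a line shows that $N\ge2$, and (ii) follows. If $Q=0$, then $N=D(Q)=1$.
\end{proof}

\subsection{From quadratic systems to transport plans}\label{sub:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $N:=N(Q)$. We construct an admissible set of $N$ points with nearly equal weights.

The closure of the complex graph of $Q$ is an irreducible variety of dimension $d$ in projective space of dimension $2d$. It lies in no hyperplane, because the components of $Q$ are linearly independent. We apply the general position theorem \cite[Chapter III, \S1]{ACGH} to a general curve section. It shows that a general $d$-plane meets the variety transversally in at least $d+1$ points, any $d+1$ of which span the plane. So there is a nonempty Zariski open set $\mathcal U$ of complex affine maps $A$ for which $Q=A$ has at least $d+1$ solutions, all simple, and any $d+1$ of them are affinely independent.

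Consider the rational map sending $d+1$ affinely independent points to the affine interpolant of $Q$ at these points. The preimage of $\mathcal U$ is Zariski open and nonempty, so it contains a real tuple. Hence $N\ge d+1$. The real maps $A$ with $N$ simple real solutions form a nonempty open subset of $\Aff_d$, which must meet $\mathcal U$. We thus obtain $A\in\Aff_d$ and simple solutions $z_1,\dots,z_N$ which affinely span $\R^d$.

Choose positive weights $p$ with $\max p_i<e^{\eta/2}/N$, such that $\bar z:=\sum p_iz_i$ avoids the affine hull of every $d$ of the $z_i$. A translation of the variable changes $Q$ by an affine map, so we may assume $\bar z=0$. As $\eps\to0$,
\[
\eps^{-2}\big(c_x(x_0,x_0+\eps z)-c_x(x_0,x_0)-\eps\,c_{xy}(x_0,x_0)z\big)\longrightarrow Q(z)\quad\text{in }C^1_{\rm loc}.
\]
The left side therefore equals $A(z)$ at simple solutions $z_i^\eps\to z_i$. Adjusting $d+1$ of the weights, we find probability vectors $p^\eps\to p$ with $\sum p_i^\eps z_i^\eps=0$. For small $\eps$, the set $\{x_0+\eps z_i^\eps\}$ is admissible at $x_0$, it lies in the given neighborhood, and $\max p_i^\eps\le e^{\eta/2}/N$.

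We apply Theorem \ref{thm:structure} with $\eta/2$, and use
\[
H\big(\lambda(x)\,|\,p^\eps\big)\ge-\Ent(\P_x^*)+\log N-\eta/2 .
\]
The last sentence of the statement is given by Theorems \ref{thm:exp} and \ref{thm:degree}.
\end{proof}

\subsection{Failure of the exact conjecture}\label{sub:counter}

We work near a degenerate map whose zero set is a cone over non-real points. The idea that such a cone may resist all deformations by lower order terms goes back to Pinkham \cite{Pi}.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $\mathcal E$ be the edge set of the Clebsch graph. This graph has $16$ vertices, and is connected, $5$-regular, vertex-transitive and triangle-free. The non-neighbors of each vertex induce a Petersen graph, which is connected and not bipartite. Let $q(u):=\sum_{ij\in\mathcal E}u_iu_j$.

Write $x=(x^1,\dots,x^4)\in(\R^{16})^4$, and use the complex coordinates $z:=(x^1,{\rm i}x^2,x^3,{\rm i}x^4)$. With $\epsilon_s:=(-1)^{s+1}$, define
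\[
Q_0(x):=\Big((z_a^2)_{a\le64}\bmod\mathbf 1,\ f(z)\Big)\in(\R^{64}/\R\mathbf 1)\times\R,\qquad f(z):=\sum_{s=1}^4\epsilon_sq(z^s).
\]
This is a real quadratic map between spaces of dimension $64$. It vanishes on $Z:=\{z\in\{\pm1\}^{64}:f(z)=0\}$. For any $A$, each point of $Z$ is a solution at infinity of the homogenized system $Q_0=A$, and it is not real in the coordinates $x$.

It suffices to show that $N<2^{64}$ near $Q_0$. Suppose instead that $Q_n\to Q_0$, and that $Q_n=L_n+b_n$ has $2^{64}$ simple real solutions, with $L_n$ linear and $b_n$ constant. By a translation we make $L_n$ orthogonal to all directional derivatives $\partial_wQ_n$. As $(L_n,b_n)\ne0$, a dilation gives $|L_n|^2+|b_n|=1$. Let $(L,b)\ne0$ be a limit point. Then $L$ is orthogonal to all $\partial_wQ_0$.

By B\'ezout's inequality, the approximating systems have no non-real projective solution. An isolated complex solution survives perturbations. Hence no point of $Z$ is an isolated solution of the limit system. We show that this forces $(L,b)=0$.

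\step1 \emph{The first order condition.} Represent $L$ by linear forms $(L_a)_{a\le64}$ and $L_0$, and $b$ likewise. Near a point $z\in Z$, after normalization, the homogenized system reads
\[
\zeta_a^2=1+hL_a(\zeta)+h^2b_a\quad(a\le64),\qquad f(\zeta)=hL_0(\zeta)+h^2b_0 .
\]
The first $64$ equations define an analytic curve $\zeta_a(h)=z_a+\frac h2z_aL_a(z)+O(h^2)$. As the solution is not isolated, the last equation holds identically on this curve. With $g(u,\lambda):=\frac12\sum_{ij\in\mathcal E}u_iu_j(\lambda_i+\lambda_j)$, the terms of order $h$ give
\begin{equation}\label{obstruction}
L_0(z)=\sum_s\epsilon_s\,g\big(z^s,L^s(z)\big)\qquad\text{for all }z\in Z,
\end{equation}
where $L^s$ is the $s$-th block of $(L_a)$.

We shall use the following fact. Suppose that, for each automorphism $\phi$ of the graph, $g(v,\lambda)-g(v\circ\phi,\lambda')$ does not depend on $v\in\{\pm1\}^{16}$. Then $\lambda=\lambda'$ is a constant vector. Indeed, $\lambda-\lambda'\circ\phi^{-1}$ takes opposite values at the ends of each edge. It therefore vanishes, and transitivity concludes.

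\step2 \emph{The linear part vanishes.} The set $Z$ is invariant under changing the sign of one block. So \eqref{obstruction} holds separately for the part of $L$ that depends on each block. By symmetry, consider the part that depends on $z^1=u$.

The points $(u,u,v,v\circ\phi)$ and $(u,v\circ\phi,v,u)$ belong to $Z$. By the fact above, $L^2(u)=L^3(u)=L^4(u)$ is a constant vector. Changing the representative modulo $\mathbf 1$, we may take it to be $0$. Writing $L^1(u)=Mu$, we are left with $L_0(u)=g(u,Mu)$ on $\{\pm1\}^{16}$. For distinct $i,j,k$, the coefficient of $u_iu_ju_k$ on the right must vanish.

If $ij$ is an edge and $k$ is adjacent to neither end, this gives $M_{ik}+M_{jk}=0$. By the Petersen property, $M_{ik}=0$ whenever $i\ne k$ are not adjacent. If $i$ and $k$ are two neighbors of $j$, it then gives $M_{ji}+M_{jk}=0$. Since $j$ has at least three neighbors, these entries vanish too. So $M$ is diagonal, and this part of $L$ equals $\partial_wQ_0$, where $w$ has first block $(M_{ii}/2)_i$ and is zero elsewhere.

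Summing over the blocks and taking real parts in the coordinates $x$, we get $L=\partial_wQ_0$ for some real $w$. By orthogonality, $L=0$.

\step3 \emph{The constant part vanishes.} Since $L=0$, the terms of order $h^2$ give \eqref{obstruction} with $b$ in place of $L(z)$. By the fact in Step 1, all $b_a$ have a common value $\beta$, and then $b_0=\beta f(z)=0$. So $b=0$ in $(\R^{64}/\R\mathbf 1)\times\R$, a contradiction.
\end{proof}

\end{document}
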